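\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\bias}{bias}

\title{One negation suffices for weak pseudorandom functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how pseudorandom a circuit with very few negation gates can be, and we prove three results.
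\begin{enumerate}
\item If one-way functions exist, then there is a weak pseudorandom function computed by polynomial-size circuits with a \emph{single} negation gate. Monotone circuits cannot compute such functions, so this is optimal. It solves an open problem of Guo, Malkin, Oliveira and Rosen (2015).

\item For every $2\le k\le n$, distinguishing $k$-alternating functions on $n$ bits from random functions requires $2^{\Omega((k^2n)^{1/3})}$ random examples. Hence the distinguisher of Chen, Guo, Li, Lin and Sun (2024) is optimal up to logarithmic factors in the exponent, for every positive number of negations.

\item Without any assumption, there is a polynomial-size circuit with one negation all of whose Fourier coefficients are at most $2^{-n^{\Omega(1)}}$ in absolute value. This gives a small-bias generator with one negation, which is again optimal.
\end{enumerate}
We start from known monotone constructions, which produce hidden coins with a noticeable bias. The new ingredient is a difference of two monotone functions that turns such coins into a coin with exponentially small bias, without knowing the original bias.
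\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and results}

\paragraph{Negations in cryptography.}
Goldreich and Izsak~\cite{GI12} showed that one-way functions, if they exist, can be computed by monotone circuits, while pseudorandom generators cannot. Guo, Malkin, Oliveira and Rosen~\cite{GMOR15} then asked how many negation gates each basic primitive needs. They proved that a pseudorandom function on $n$ bits needs $\log n-O(1)$ negations. This is essentially the maximum for any Boolean function, by a theorem of Markov~\cite{Mar58}.

Their distinguisher queries the function along a chain in the cube, so it says nothing about \emph{weak} pseudorandom functions. Here the adversary only sees examples $(x,f(x))$ for independent uniform points $x$, and has to tell the labels from independent uniform bits.\footnote{With $Q$ examples, comparing to a random function instead changes the advantage by at most $Q^2 2^{-n}$.} A weak pseudorandom function cannot be monotone, because monotone functions can be learned in polynomial time with noticeable advantage~\cite{BBL98}. Guo et al.\ left open whether a single negation can be enough. In the language of learning theory, the question is whether circuits with one negation can be weakly learned efficiently; see Blais, Canonne, Oliveira, Servedio and Tan~\cite{BCOST15} and the list of problems in~\cite{CGGKW19}. Our main result settles this problem.

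\begin{theorem}\label{thm:main1}
If one-way functions exist, then there is a keyed family of functions $f_\sigma:\bits^n\to\bits$ with the following properties:
\begin{enumerate}
\item $f_\sigma=g_\sigma\wedge\neg h_\sigma$, where $g_\sigma$ and $h_\sigma$ are monotone circuits that can be built from the key $\sigma$ in time $\poly(n)$.
\item The family is a weak pseudorandom function. It remains secure if the distinguisher may make adaptive membership queries before it receives the random examples.
\end{enumerate}
If there are pseudorandom functions in $\NC^1$, then $g_\sigma$ and $h_\sigma$ can be taken to have depth $O(\log n)$.
\end{theorem}

So the negation complexity of weak pseudorandom functions is exactly one. The assumption is the weakest possible, since a weak pseudorandom function yields a one-way function. Pseudorandom functions in $\NC^1$ exist if, for example, the decisional Diffie--Hellman problem is hard~\cite{NR04}.

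The closest earlier construction is due to Dachman-Soled, Lee, Malkin, Servedio, Wan and Wee~\cite{DLMSWW09}. Under cryptographic assumptions, they showed that polynomial-size monotone circuits cannot be learned with advantage $n^{-1/2+o(1)}$. This is nearly the limit for monotone functions, for which advantage $\Omega(\log n/\sqrt n)$ is achievable~\cite{OW13}. By Theorem~\ref{thm:main1}, one negation makes the advantage negligible, even for a learner with membership queries.

\paragraph{The best possible security.}
A function is \emph{$k$-alternating} (or $k$-monotone) if it changes value at most $k$ times along every increasing chain in $\bits^n$. Circuits with $t$ negations compute $O(2^t)$-alternating functions~\cite{Mar58}. Blais et al.~\cite{BCOST15} showed that learning $k$-alternating functions to constant error takes time $\exp(\tilde O(k\sqrt n))$, and that this is tight for a wide range of $k$. Chen, Guo, Li, Lin and Sun~\cite{CGLLS24} found that distinguishing is easier than learning: random examples and time $\exp(\tilde O(k^{2/3}n^{1/3}))$ suffice to tell any $k$-alternating function from a random one. We are not aware of a published superpolynomial lower bound for this task when $k$ is constant. We show that their exponent is the right one for all $k\ge2$.

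\begin{theorem}\label{thm:main2}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $2\le k\le n$, there is a distribution over functions $f:\bits^n\to\bits$ with the following properties, where $W=(k^2n)^{1/3}$:
\begin{enumerate}
\item Every $f$ in the support is $k$-alternating. If $k=2^{t+1}-2$, it can be computed with $t$ negations.
\item Every distinguisher that makes at most $2^{cW}$ membership queries and then receives at most $2^{cW}$ random examples has advantage at most $2^{-cW}$, whatever its running time.
\end{enumerate}
\end{theorem}

Together with~\cite{CGLLS24}, this shows that the best security attainable with $t$ negations is $\exp(\tilde\Theta((4^tn)^{1/3}))$ for $1\le t\le\log n-1$. The circuits in Theorem~\ref{thm:main2} are not of polynomial size.

\paragraph{Fourier coefficients and small bias.}
By the theorem of Kahn, Kalai and Linial~\cite{KKL88}, every monotone function has a Fourier coefficient of magnitude $\Omega(\log n/n)$ on level $0$ or $1$. Guo et al.~\cite{GMOR15} proved that small-bias generators cannot be monotone. Both statements fail once a single negation is allowed, even for small circuits.

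\begin{theorem}\label{thm:main3}
For all sufficiently large $n$, there is a function $f:\bits^n\to\bits$ with the following properties:
\begin{enumerate}
\item $f$ has a circuit of size $\poly(n)$ with one negation.
\item All Fourier coefficients of $(-1)^f$ are at most $2^{-n^{\Omega(1)}}$ in absolute value. Equivalently, the generator $x\mapsto(x,f(x))$ has bias $2^{-n^{\Omega(1)}}$.
\end{enumerate}
\end{theorem}

\subsection{Challenges and proof ideas}

\paragraph{Hidden coins.}
Let $Z$ be a random monotone function and let $x$ be a fresh random point. In the constructions of~\cite{BBL98,DLMSWW09}, the bit $Z(x)$ behaves like a new coin, which is $1$ with some probability $q(x)$. The difficulty is that $q(x)$ must increase with $x$, and a distinguisher can detect this. Hardness amplification with monotone combiners~\cite{OD04} brings $q(x)$ closer to $1/2$, but never within a negligible distance.

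We do not try to make this distance small. We evaluate $M$ independent copies of $Z$ at the \emph{same} point $x$. This gives $M$ independent coins with a common unknown bias, and it remains to extract a fair coin from them.

\paragraph{Extraction with one negation.}
The classical method~\cite{vN51,Eli72} uses the fact that such coins are uniformly distributed once their Hamming weight is fixed. It therefore suffices to accept exactly half of the strings of each weight. We need to do this with a function of the form $G\wedge\neg H$, where $G$ and $H$ are monotone.

On each layer of the cube we accept an interval in the lexicographic order. Monotonicity forces the interval to slide as the weight grows. As in the Kruskal--Katona theorem, lexicographic segments have small shadows, so it is enough to slide by an $O(1/M)$ fraction per layer. The interval thus stays in range for $\Omega(M)$ consecutive layers, whereas the weight fluctuates by only about $\sqrt M$. The resulting bias is $2^{-\Omega(M)}$ whenever $|q(x)-1/2|\le1/128$.

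\paragraph{Small circuits.}
We now need small monotone circuits for which $|q(x)-1/2|\le1/128$ holds for all but a \emph{negligible} fraction of $x$. As in~\cite{DLMSWW09}, we place a pseudorandom function on the middle slice of each of many short blocks, using the simulation of Berkowitz~\cite{Ber82}. We amplify this small amount of randomness with recursive majority, following O'Donnell~\cite{OD04}. This controls $q(x)$ only outside an inverse-polynomial fraction of inputs. One more majority gate, of large fan-in, makes the exceptional fraction exponentially small.

\paragraph{The exponent $1/3$.}
For Theorem~\ref{thm:main2} we use the random monotone DNFs of Blum, Burch and Langford~\cite{BBL98}. A DNF of width $w$ withstands $2^{\Omega(w)}$ queries, and its $q(x)$ stays near $1/2$ on $\Omega(n/w)$ consecutive layers. Two alternations pay for one such window of layers. A random point misses $k/2$ adjacent windows with probability $\exp(-\Omega(k^2n/w^2))$. The two exponents agree when $w^3=k^2n$.

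\subsection{Open problems}

\paragraph{Generators.}
Guo et al.~\cite{GMOR15} also asked whether a pseudorandom generator can be computed with one negation in total. We do not settle this. The generator of Theorem~\ref{thm:main3} fools linear tests, but it reveals its seed.

\paragraph{Optimal security in polynomial size.}
Even from an ideal pseudorandom function, our polynomial-size construction only has security $2^{n^\delta}$ for a small constant $\delta>0$. Can polynomial-size circuits with one negation reach the exponent $1/3$?

\paragraph{Organization of the paper.}
Section~\ref{sec:flat} constructs the extractor, and Section~\ref{sec:criterion} gives a general criterion for unpredictability. Theorems~\ref{thm:main1} and~\ref{thm:main3} are proved in Section~\ref{sec:crypto}, and Theorem~\ref{thm:main2} in Section~\ref{sec:optimal}.

\section{Removing bias with one negation}\label{sec:flat}

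We write $|z|$ for the Hamming weight of $z$, and $\Th_j(z)$ for the indicator of $|z|\ge j$. Circuits have AND and OR gates of fan-in two, NOT gates and constants. On $M$ variables, $\Th_j$ has explicit monotone circuits of size $\poly(M)$ and depth $O(\log M)$~\cite{AKS83}.

Throughout this section, $M\ge64$ is a power of two and
\[
J=\{j\in\mathbb Z:\ |j-M/2|\le M/64\}.
\]

\begin{lemma}[Halving lemma]\label{lem:flat}
There are monotone functions $G,H:\bits^M\to\bits$ with the following properties:
\begin{enumerate}
\item $G$ and $H$ have monotone circuits of depth $O(\log M)$, which can be built in time $\poly(M)$.
\item For every $j\in J$, the function $A=G\wedge\neg H$ accepts exactly half of the strings of weight $j$.
\end{enumerate}
\end{lemma}

Let $\val(z)=\sum_{i=1}^M z_i2^{M-i}$. For an integer $0\le a\le2^M$, let $\lambda_j(a)$ be the fraction of strings of weight $j$ with $\val(z)\ge a$. This is non-increasing in $a$. We first show that it grows slowly with $j$.

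\begin{claim}\label{claim:shadow}
For every $j\in J$ and every $a$, we have $\lambda_{j+1}(a)\le\lambda_j(a)+12/M$.
\end{claim}

\begin{proof}
Let $z$ be a uniform string of weight $j$. Choose $i$ uniformly among its $M-j$ zeros, and let $z'$ be $z$ with bit $i$ set to one. Then $z'$ is uniform of weight $j+1$, so
\[
\lambda_{j+1}(a)-\lambda_j(a)=\Pr[\val(z)<a\le\val(z')].
\]
The strings $z$ and $z'$ share their first $i-1$ bits. Hence this event forces the $M$-bit expansion of $a$ to start with the same $i-1$ bits.

A fixed prefix of length $\ell$ contains at least $\ell/2$ ones or at least $\ell/2$ zeros. Any $s$ fixed positions of $z$ are all ones with probability at most $(j/M)^s$, and all zeros with probability at most $(1-j/M)^s$. So $z$ has the given prefix with probability at most $(33/64)^{\ell/2}\le(3/4)^\ell$. Summing over $i$,
\[
\lambda_{j+1}(a)-\lambda_j(a)\le\frac1{M-j}\sum_{i\ge1}\left(\frac34\right)^{i-1}=\frac4{M-j}\le\frac{12}M.\qedhere
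\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
For $j\in J$, let $N_j=\binom Mj$. We have $N_j\ge M$, and $N_j$ is even because $M$ is a power of two. Put
\[
\gamma_j=\frac14+\frac{16(j-M/2)}M\in\left[0,\frac12\right].
\]
Since $\val$ is injective, there are integers $b_j<a_j$ in $[0,2^M]$ with
\[
\lambda_j(a_j)=\frac{\lfloor\gamma_jN_j\rfloor}{N_j}
\qquad\text{and}\qquad
\lambda_j(b_j)=\lambda_j(a_j)+\frac12 .
\]
If $j$ and $j+1$ are both in $J$, then Claim~\ref{claim:shadow} gives
\[
\lambda_{j+1}(a_{j+1})>\gamma_{j+1}-\frac1M=\gamma_j+\frac{15}M\ge\lambda_j(a_j)+\frac{15}M>\lambda_{j+1}(a_j).
\]
Therefore $a_{j+1}<a_j$. In the same way, $\lambda_{j+1}(b_{j+1})>\lambda_j(b_j)+15/M>\lambda_{j+1}(b_j)$, so $b_{j+1}<b_j$. Define
\[
G(z)=\bigvee_{j\in J}\big(\Th_j(z)\wedge[\val(z)\ge b_j]\big),
\qquad
H(z)=\bigvee_{j\in J}\big(\Th_j(z)\wedge[\val(z)\ge a_j]\big).
\]
Both functions are monotone. Suppose $|z|=j\in J$. Only the terms with index at most $j$ can be satisfied, and among them the term with index $j$ has the smallest threshold on $\val(z)$. So $A(z)=1$ exactly when $b_j\le\val(z)<a_j$. This holds for half of the strings of weight $j$.

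It remains to build the circuits. For $a<2^M$, the inequality $\val(z)\ge a$ holds exactly when $z$ contains all the ones of $a$, or there is a position $i$ where $a$ has a zero, $z$ has a one, and $z$ contains all the ones of $a$ before $i$. This is a monotone DNF with at most $M+1$ terms. For $a=2^M$ the function is constant. Finally, $N_j\lambda_j(a)$ is a sum of at most $M+1$ binomial coefficients, so $a_j$ and $b_j$ can be found by binary search in time $\poly(M)$.
\end{proof}

\begin{corollary}\label{cor:extract}
Let $Z_1,\dots,Z_M$ be independent bits, each equal to $1$ with the same probability $q$, where $|q-1/2|\le1/128$. Then
\[
\left|\Pr[A(Z_1,\dots,Z_M)=1]-\frac12\right|\le e^{-M/8192}.
\]
\end{corollary}

\begin{proof}
Conditioned on its weight being $j$, the string $Z$ is uniform among the strings of weight $j$. If $j\in J$, it is then accepted with probability exactly $1/2$. By Hoeffding's inequality, $\Pr[|Z|\notin J]\le2e^{-2M/128^2}$. This event moves the acceptance probability away from $1/2$ by at most half of its probability.
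\end{proof}

\section{A criterion for unpredictability}\label{sec:criterion}

In this section $\Fcal$ is a distribution over functions $f:\bits^n\to\bits$, and all algorithms are computationally unbounded.

\begin{definition}[Distinguishers and predictors]
A \emph{$Q$-distinguisher} makes at most $Q$ adaptive membership queries to $f\sim\Fcal$. It then receives $Q$ pairs $(x^i,y^i)$ with independent uniform $x^i$, and accepts or rejects. In the real experiment $y^i=f(x^i)$. In the ideal experiment the $y^i$ are independent uniform bits. The \emph{advantage} is the absolute difference between the two acceptance probabilities.

We say that $\Fcal$ is \emph{$(Q,\eps)$-unpredictable} if every algorithm that makes at most $Q$ adaptive membership queries, and is then given a fresh uniform $x$, guesses $f(x)$ with probability at most $1/2+\eps$.
\end{definition}

The two notions are related by the usual hybrid argument~\cite{Yao82}.

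\begin{lemma}\label{lem:hybrid}
If $\Fcal$ is $(2Q,\eps)$-unpredictable, then every $Q$-distinguisher has advantage at most $Q\eps$.
\end{lemma}

\begin{proof}
Let $p_i$ be the acceptance probability when the first $i$ labels are real and the others are uniform. Consider the following predictor. It runs the query phase of the distinguisher, and generates $i-1$ real examples with further queries. Given $x$, it uses $(x,y)$ as the $i$-th example, for a uniform bit $y$, and it labels the remaining examples uniformly. It outputs $y$ if the distinguisher accepts and $1-y$ otherwise. Its success probability is $1/2+p_i-p_{i-1}$. Considering also the opposite guess, we get $|p_i-p_{i-1}|\le\eps$. Now sum over $i$.
\end{proof}

Our criterion reduces unpredictability to a quantity that involves only one point at a time:
\[
\bias(\Fcal)=\E_x\left|\Pr_{f\sim\Fcal}[f(x)=1]-\frac12\right|.
\]
Its proof follows the idea, used in~\cite{BBL98}, of showing the learner a witness for each answer.

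\begin{theorem}[An unpredictability criterion]\label{thm:criterion}
Let $\omega=(\omega_e)$ be a finite collection of independent bits, not necessarily uniform, and let $\Fcal$ be the distribution of a function $f_\omega$. Suppose that for every $x\in\bits^n$ there is a set $E(x)$ of indices such that:
\begin{enumerate}
\item The value $f_\omega(x)$ is computed from $\omega$ by a decision tree that reads only bits in $E(x)$, and sees at most $K$ ones on every path.
\item For every index $e$, we have $\Pr_x[e\in E(x)]\le\theta$.
\end{enumerate}
Then, for every $Q$, the distribution $\Fcal$ is $(Q,\ 2QK\theta+\bias(\Fcal))$-unpredictable.
\end{theorem}

\begin{proof}
We may fix the coins of the predictor. Answer each of its queries by running the corresponding decision tree, and let $\Rcal$ be the set of all indices read. The \emph{transcript} consists of $\Rcal$ and the values of these bits. It determines the function $h$ that maps $x$ to the predictor's guess.

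Obtain $\omega'$ from $\omega$ by resampling the bits in $\Rcal$ independently from their original distributions. Conditioned on the transcript, the bits outside $\Rcal$ still have their original product distribution. So $\omega'$ is distributed as $\omega$ and is independent of $h$. It follows that
\begin{equation}\label{eq:fresh}
\Pr[h(x)=f_{\omega'}(x)]\le\frac12+\bias(\Fcal).
\end{equation}

If $f_\omega(x)\ne f_{\omega'}(x)$, then $E(x)$ contains an index $e\in\Rcal$ with $\omega_e=1$ or $\omega'_e=1$. At most $QK$ indices $e\in\Rcal$ have $\omega_e=1$. Whether $e$ is ever read does not depend on $\omega_e$, so
\[
\Pr[e\in\Rcal,\ \omega'_e=1]=\Pr[e\in\Rcal]\cdot\Pr[\omega_e=1]=\Pr[e\in\Rcal,\ \omega_e=1].
\]
Thus the expected number of $e\in\Rcal$ with $\omega'_e=1$ is also at most $QK$. The point $x$ is independent of $\omega$ and $\omega'$, so
\[
\Pr[f_\omega(x)\ne f_{\omega'}(x)]\le2QK\theta.
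\]
Together with~\eqref{eq:fresh}, this proves the theorem.
\end{proof}

\section{Polynomial-size constructions}\label{sec:crypto}

\subsection{The functions and their circuit upper bounds}

Let $\kappa$ be a large integer. We use the following parameters:
\begin{itemize}
\item $M$ is the least power of two with $M\ge\kappa$;
\item $m$ is the odd number in $\{\kappa^4,\kappa^4+1\}$;
\item $d$ is the least integer with $2\kappa(3/4)^d\le m^{-5}$;
\item $L=m3^d$.
\end{itemize}
Note that $d=O(\log\kappa)$ and $L=\kappa^{O(1)}$. Given $n$, let $\kappa$ be the largest integer with $2\kappa L\le n$. Then $\kappa=n^{\Theta(1)}$. We split the first $2\kappa L$ bits of the input $x$ into blocks $x^{(1)},\dots,x^{(L)}\in\bits^{2\kappa}$, and ignore the other bits.

Let $\omega:\bits^{3\kappa}\to\bits$ be any function. We encode a pair $(i,\ell)\in[M]\times[L]$ by $\kappa$ bits, and write $\omega(i,\ell,y)$ for $y\in\bits^{2\kappa}$. Define the monotone functions
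\[
B_{i,\ell}(y)=
\begin{cases}
1&\text{if }|y|>\kappa,\\
\omega(i,\ell,y)&\text{if }|y|=\kappa,\\
0&\text{if }|y|<\kappa.
\end{cases}
\]
Let $T:\bits^L\to\bits$ be the majority of $m$ disjoint trees, each a complete ternary tree of depth $d$ with a majority gate at every internal node. With $A=G\wedge\neg H$ from Lemma~\ref{lem:flat}, set
\begin{equation}\label{eq:construction}
Z_i(x)=T\big(B_{i,1}(x^{(1)}),\dots,B_{i,L}(x^{(L)})\big),
\qquad
f_\omega(x)=A\big(Z_1(x),\dots,Z_M(x)\big).
\end{equation}

\begin{lemma}[Upper bound]\label{lem:circuit}
Given a circuit of size $s$ and depth $D$ for $\omega$, we can build in time $\poly(n,s)$ monotone circuits $g$ and $h$ of depth $O(D+\log n)$ with $f_\omega=g\wedge\neg h$.
\end{lemma}

\begin{proof}
We use the simulation of Berkowitz~\cite{Ber82}. Fix $i$ and $\ell$ in the circuit for $\omega$, and push all negations to the variables $y_1,\dots,y_{2\kappa}$. This at most doubles the size. Replace each literal $\neg y_a$ by $\Th_\kappa$ applied to the other $2\kappa-1$ variables, and call the resulting monotone circuit $C$. The replacement equals $\neg y_a$ whenever $|y|=\kappa$. Hence
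\[
B_{i,\ell}(y)=\Th_{\kappa+1}(y)\vee\big(\Th_\kappa(y)\wedge C(y)\big).
\]
The functions $T$, $G$ and $H$ have monotone circuits of size $\poly(\kappa)$ and depth $O(\log\kappa)$. Take $g=G(Z_1,\dots,Z_M)$ and $h=H(Z_1,\dots,Z_M)$.
\end{proof}

\subsection{Unpredictability for a random function $\omega$}

Let $\Fcal$ be the distribution of $f_\omega$ for a uniformly random $\omega$. For a fixed $x$, the bits $B_{i,\ell}(x^{(\ell)})$ are independent, and their distribution does not depend on $i$. So $Z_1(x),\dots,Z_M(x)$ are independent and identically distributed. Let $q(x)=\Pr_\omega[Z_1(x)=1]$.

\begin{lemma}[The coins are nearly fair]\label{lem:coins}
For sufficiently large $\kappa$, we have $\Pr_x[|q(x)-1/2|>1/128]\le1/\kappa!$.
\end{lemma}

\begin{proof}
Represent the bits in the computation of $Z_1(x)$ by $\pm1$. For a node $v$ of a ternary tree, let $\mu_v(x)$ be the expectation of its value over $\omega$. We regard $\mu_v$ as a random variable over a uniform $x$. Let $s_j$ be its second moment when $v$ has height $j$.

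At a leaf, $\mu_v$ is $1$, $0$ or $-1$ as the weight of the block is above, equal to or below $\kappa$. It has mean zero, and
\[
1-s_0=\binom{2\kappa}{\kappa}4^{-\kappa}\ge\frac1{2\kappa+1}.
\]
Consider a node $v$ whose children have expectations $a,b,c$. The children are independent over $\omega$, so $\mu_v=(a+b+c-abc)/2$. They also depend on disjoint blocks of $x$, so $a,b,c$ are independent over $x$. By induction, $\mu_v$ has mean zero and
\[
s_{j+1}=\frac{3s_j+s_j^3}4<1.
\]
Since $4-3s-s^3=(1-s)(4+s+s^2)$, we get
\[
\frac{s_{j+1}}{1-s_{j+1}}=\frac{s_j}{1-s_j}\cdot\frac{3+s_j^2}{4+s_j+s_j^2}\le\frac34\cdot\frac{s_j}{1-s_j}.
\]
Therefore $s_d\le2\kappa(3/4)^d\le m^{-5}$.

Call the root $v$ of a ternary tree \emph{bad} if $|\mu_v(x)|>m^{-2}$. By Markov's inequality, each root is bad with probability at most $1/m$, and these $m$ events are independent. The probability that at least $\kappa$ roots are bad is thus at most $\binom m\kappa m^{-\kappa}\le1/\kappa!$.

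Now fix an $x$ with fewer than $\kappa$ bad roots. Couple the values of the roots with independent uniform signs $U_v$, so that root $v$ differs from $U_v$ with probability $|\mu_v(x)|/2$. Except with probability $1/(2m)$, all differences are at bad roots. In that case the two majorities agree unless $|\sum_vU_v|\le2\kappa$, an event of probability $O(\kappa/\sqrt m)=O(1/\kappa)$. As $m$ is odd, the majority of the $U_v$ is unbiased. So $|q(x)-1/2|=O(1/\kappa)$, which is at most $1/128$ for large $\kappa$.
\end{proof}

\begin{corollary}\label{cor:ideal}
We have $\bias(\Fcal)\le2^{-\Omega(\kappa)}$. Moreover, every $Q$-distinguisher for $\Fcal$ has advantage at most $Q^2\,2^{-\Omega(\kappa)}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:coins} and Corollary~\ref{cor:extract} give $\bias(\Fcal)\le1/\kappa!+e^{-\kappa/8192}$. The value $f_\omega(x)$ is determined by the bits of $\omega$ indexed by
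\begin{equation}\label{eq:support}
E(x)=\{(i,\ell,x^{(\ell)}):\ i\in[M],\ \ell\in[L]\}.
\end{equation}
So Theorem~\ref{thm:criterion} applies with $K=ML=\kappa^{O(1)}$ and $\theta=4^{-\kappa}$. Now use Lemma~\ref{lem:hybrid}.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If one-way functions exist, then there is a polynomial-time pseudorandom function $\omega_\sigma:\bits^{3\kappa}\to\bits$, secure against adaptive queries~\cite{HILL99,GGM86}. Let $f_\sigma=f_{\omega_\sigma}$. The first item and the depth bound follow from Lemma~\ref{lem:circuit}.

Consider an efficient $Q$-distinguisher, so that $Q\le\poly(n)=\poly(\kappa)$. Both its real and its ideal experiment can be simulated efficiently with oracle access to $\omega_\sigma$. Replacing $\omega_\sigma$ by a uniformly random function therefore changes each acceptance probability by a negligible amount. After the replacement, the advantage is at most $Q^22^{-\Omega(\kappa)}$ by Corollary~\ref{cor:ideal}. This is negligible in $n$.
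\end{proof}

The key does not have to be hard-wired. If $\sigma$ is supplied together with its bitwise complement, the proof of Lemma~\ref{lem:circuit} gives a single circuit, with one negation, that takes both the key and $x$ as input.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $\omega$ be the first bit of a uniformly random polynomial of degree less than $4ML$ over $\mathbb F_{2^{3\kappa}}$. Its values are uniform and $4ML$-wise independent, and it has a circuit of size $\poly(\kappa)$. By Lemma~\ref{lem:circuit}, every such $f_\omega$ has a circuit of size $\poly(n)$ with one negation.

Let $F=(-1)^{f_\omega}$. For independent uniform $x,y,z$ and $u=x\oplus y\oplus z$, we have
\[
\sum_{S\subseteq[n]}\widehat F(S)^4=\E_{x,y,z}\big[F(x)F(y)F(z)F(u)\big].
\]
For fixed $x,y,z$, the product depends on at most $4ML$ values of $\omega$. So its expectation over $\omega$ is the same as for a uniformly random function.

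The point $u$ is uniform, and it is independent of each one of $x$, $y$ and $z$. Hence, except with probability $3L4^{-\kappa}$, the set $E(u)$ from~\eqref{eq:support} is disjoint from $E(x)\cup E(y)\cup E(z)$. When it is disjoint, $F(u)$ is independent of the other three factors, and the expectation over $\omega$ is at most $|\E_\omega F(u)|$. It follows that
\[
\E_\omega\sum_S\widehat F(S)^4\le3L4^{-\kappa}+2\bias(\Fcal)\le2^{-\Omega(\kappa)}.
\]
So for some $\omega$, all Fourier coefficients of $F$ are at most $2^{-\Omega(\kappa)}=2^{-n^{\Omega(1)}}$ in absolute value. Finally, a nonempty parity of the bits of $(x,f(x))$ is unbiased if it omits the last bit, and otherwise its bias is a Fourier coefficient of $F$.
\end{proof}

\section{Optimal security}\label{sec:optimal}

\subsection{The functions and their alternation upper bounds}

Let $n$ be sufficiently large and $2\le k\le n$. Set
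\[
r=\min\{\lfloor k/2\rfloor,\lfloor n/100\rfloor\},
\qquad
w=\lfloor(r^2n)^{1/3}\rfloor,
\qquad
\Lambda=\left\lceil\frac n{200w}\right\rceil,
\]
and let $M$ be the least power of two with $M\ge w$. We have $r\ge k/200$, so $w=\Omega((k^2n)^{1/3})$. We also have $r\le w\le n/12$, and hence $r\Lambda\le n/200+r\le n/50$.

For $\nu\in[r]$, define the \emph{window}
\[
I_\nu=\{s_\nu,\dots,s_\nu+\Lambda-1\},
\qquad\text{where}\qquad
s_\nu=\left\lceil\frac{n-r\Lambda}2\right\rceil+(\nu-1)\Lambda .
\]
Note that $s_\nu-w\ge n/4$. Let $\pi_\nu\in(0,1)$ satisfy $(1-\pi_\nu)^{\binom{s_\nu}w}=1/2$.

For every $\nu\in[r]$, $i\in[M]$ and $S\subseteq[n]$ of size $w$, let $\omega_{\nu,i,S}$ be an independent bit that equals $1$ with probability $\pi_\nu$. These bits define random monotone DNFs
\[
Z_{\nu,i}(x)=\bigvee_{S:\ \omega_{\nu,i,S}=1}\ \bigwedge_{a\in S}x_a .
\]
With $A=G\wedge\neg H$ from Lemma~\ref{lem:flat}, let $\Fcal$ be the distribution of
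\[
f_\omega(x)=
\begin{cases}
A\big(Z_{\nu,1}(x),\dots,Z_{\nu,M}(x)\big)&\text{if }|x|\in I_\nu\text{ for some }\nu,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}[Upper bound]\label{lem:alternation}
Every $f_\omega$ is $k$-alternating. If $k=2^{t+1}-2$, then $f_\omega$ can be computed with at most $t$ negations.
\end{lemma}

\begin{proof}
Fix an increasing chain. Its points with weight in $I_\nu$ are consecutive. On these points, $f_\omega$ is the conjunction of a non-decreasing function and a non-increasing function, so its ones form an interval. The chain thus contains at most $r$ runs of ones, and $f_\omega$ changes value at most $2r\le k$ times.

Markov's theorem~\cite{Mar58}, as stated in~\cite{BCOST15}, implies that a $k$-alternating function with $f(0^n)=0$ can be computed with at most $\lceil\log_2(k+1)\rceil-1$ negations. Here $f_\omega(0^n)=0$, and the bound equals $t$ when $k=2^{t+1}-2$.
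\end{proof}

\subsection{Unpredictability}

\begin{lemma}[Bias]\label{lem:dnfbias}
We have $\bias(\Fcal)\le e^{-w/8192}+e^{-w/80000}$.
\end{lemma}

\begin{proof}
Suppose first that $|x|=j\in I_\nu$. The bits $Z_{\nu,1}(x),\dots,Z_{\nu,M}(x)$ are independent. Each is $1$ with probability $q=1-2^{-R}$, where
\[
1\le R=\frac{\binom jw}{\binom{s_\nu}w}\le\left(1+\frac{\Lambda-1}{s_\nu-w}\right)^w\le\exp\left(\frac{4w(\Lambda-1)}n\right)\le e^{1/50}.
\]
Consequently,
\[
0\le q-\frac12=\frac{1-2^{-(R-1)}}2\le\frac{\ln2}2\left(e^{1/50}-1\right)<\frac1{128}.
\]
By Corollary~\ref{cor:extract}, $\Pr_\omega[f_\omega(x)=1]$ is within $e^{-w/8192}$ of $1/2$.

If $|x|$ lies in no window, then $\big||x|-n/2\big|\ge r\Lambda/2$. Since $r^2n\ge w^3$, we have
\[
\frac{(r\Lambda)^2}n\ge\frac{r^2n}{40000\,w^2}\ge\frac w{40000}.
\]
By Hoeffding's inequality, a uniform $x$ lies in no window with probability at most $2e^{-w/80000}$. Each such point contributes $1/2$ to the expectation that defines $\bias(\Fcal)$.
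\end{proof}

\paragraph{Wrapping up.}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The first item is Lemma~\ref{lem:alternation}. For the second, we check the two conditions of Theorem~\ref{thm:criterion}. If $|x|\in I_\nu$, let $E(x)$ consist of the triples $(\nu,i,S)$ such that $x$ equals $1$ on all of $S$. If $|x|$ lies in no window, let $E(x)=\emptyset$.
\begin{enumerate}
\item To evaluate $Z_{\nu,i}(x)$, read the bits $\omega_{\nu,i,S}$ with index in $E(x)$ in a fixed order, and stop at the first one. Doing this for all $i$ determines $f_\omega(x)$ and reveals at most $K=M\le2w$ ones.
\item A fixed triple lies in $E(x)$ with probability at most $\theta=2^{-w}$.
\end{enumerate}
By Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:hybrid} and~\ref{lem:dnfbias}, every $Q$-distinguisher has advantage at most
\[
Q\left(8Qw2^{-w}+e^{-w/8192}+e^{-w/80000}\right)\le Q^2\,2^{-\Omega(w)}.
\]
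Since $w=\Omega(W)$, this is at most $2^{-cW}$ for all $Q\le2^{cW}$, provided that the constant $c>0$ is small enough.
\end{proof}

\small
\begin{thebibliography}{DLM{\etalchar{+}}09}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AKS83]{AKS83}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
Sorting in $c\log n$ parallel steps.
\emph{Combinatorica}, 3(1):1--19, 1983.

\bibitem[BBL98]{BBL98}
A.~Blum, C.~Burch and J.~Langford.
On learning monotone Boolean functions.
In \emph{FOCS}, 1998.

\bibitem[BCO+15]{BCOST15}
E.~Blais, C.~L. Canonne, I.~C. Oliveira, R.~A. Servedio and L.-Y. Tan.
Learning circuits with few negations.
In \emph{APPROX/RANDOM}, 2015. arXiv:1410.8420.

\bibitem[Ber82]{Ber82}
S.~J. Berkowitz.
On some relationships between monotone and non-monotone circuit complexity.
Technical report, University of Toronto, 1982.

\bibitem[CGG+19]{CGGKW19}
C.~L. Canonne, E.~Grigorescu, S.~Guo, A.~Kumar and K.~Wimmer.
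Testing $k$-monotonicity: the rise and fall of Boolean functions.
\emph{Theory of Computing}, 15, 2019. arXiv:1609.00265.

\bibitem[CGL+24]{CGLLS24}
Z.~Chen, S.~Guo, Q.~Li, C.~Lin and X.~Sun.
New distinguishers for negation-limited weak pseudorandom functions.
\emph{Theory of Computing}, 20(2):1--19, 2024. arXiv:2203.12246.

\bibitem[DLM+09]{DLMSWW09}
D.~Dachman-Soled, H.~K. Lee, T.~Malkin, R.~A. Servedio, A.~Wan and H.~Wee.
Optimal cryptographic hardness of learning monotone functions.
\emph{Theory of Computing}, 5(13):257--282, 2009.

\bibitem[Eli72]{Eli72}
P.~Elias.
The efficient construction of an unbiased random sequence.
\emph{Annals of Mathematical Statistics}, 43(3):865--870, 1972.

\bibitem[GGM86]{GGM86}
O.~Goldreich, S.~Goldwasser and S.~Micali.
How to construct random functions.
\emph{Journal of the ACM}, 33(4):792--807, 1986.

\bibitem[GI12]{GI12}
O.~Goldreich and R.~Izsak.
Monotone circuits: one-way functions versus pseudorandom generators.
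\emph{Theory of Computing}, 8:231--238, 2012.

\bibitem[GMOR15]{GMOR15}
S.~Guo, T.~Malkin, I.~C. Oliveira and A.~Rosen.
The power of negations in cryptography.
In \emph{TCC}, 2015. ECCC TR15-008.

\bibitem[HILL99]{HILL99}
J.~H{\aa}stad, R.~Impagliazzo, L.~A. Levin and M.~Luby.
A pseudorandom generator from any one-way function.
\emph{SIAM Journal on Computing}, 28(4):1364--1396, 1999.

\bibitem[KKL88]{KKL88}
J.~Kahn, G.~Kalai and N.~Linial.
The influence of variables on Boolean functions.
In \emph{FOCS}, 1988.

\bibitem[Mar58]{Mar58}
A.~A. Markov.
On the inversion complexity of a system of functions.
\emph{Journal of the ACM}, 5(4):331--334, 1958.

\bibitem[NR04]{NR04}
M.~Naor and O.~Reingold.
Number-theoretic constructions of efficient pseudo-random functions.
\emph{Journal of the ACM}, 51(2):231--262, 2004.

\bibitem[O'D04]{OD04}
R.~O'Donnell.
Hardness amplification within NP.
\emph{Journal of Computer and System Sciences}, 69(1):68--94, 2004.

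\bibitem[OW13]{OW13}
R.~O'Donnell and K.~Wimmer.
KKL, Kruskal--Katona, and monotone nets.
\emph{SIAM Journal on Computing}, 42(6):2375--2399, 2013.

\bibitem[vN51]{vN51}
J.~von Neumann.
Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.

\bibitem[Yao82]{Yao82}
A.~C. Yao.
Theory and applications of trapdoor functions.
In \emph{FOCS}, 1982.

\end{thebibliography}

\end{document}
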